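\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Generic Torelli with centers of arbitrary genus]{Generic Torelli for log Calabi--Yau threefolds with centers of arbitrary genus}
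\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lutz proved a generic Torelli theorem for log Calabi--Yau threefolds obtained from a toric pair by blowing up points and rational curves. We allow curves of any genus. The mixed Hodge structure then determines a very general pair up to the action of an explicit finite group on each irrational center, and it determines the pair itself under a numerical condition on the centers. Some condition is necessary: we construct a versal family with a single elliptic center for which generic Torelli fails, even up to flops.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. By a \emph{log Calabi--Yau pair} we mean a smooth projective variety $Y$ together with a reduced simple normal crossings divisor $D\in|-K_Y|$, and we write $U=Y\setminus D$. The Torelli problem asks whether the pair can be recovered from the mixed Hodge structure (MHS) on the middle cohomology of $U$. Lutz put forward the following deliberately optimistic version.

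\begin{conjecture}[{\cite[Conjecture 1.1]{Lutz}}]\label{conj}
Let $(Y,D)$ and $(Y',D')$ be the fibers over $b_1$ and $b_2$ of a family $(\cY,\cD)\to B$ of log Calabi--Yau pairs of dimension $n$. If parallel transport along a path $\gamma$ from $b_1$ to $b_2$ is an isomorphism of MHS
\[
\gamma_*\colon H^n(U,\ZZ)\to H^n(U',\ZZ),
\]
then $(Y,D)\cong(Y',D')$.
\end{conjecture}

For surfaces this follows from the work of Gross--Hacking--Keel \cite{GHK} and McMullen \cite{McMullen}. In dimension three, Aguilar--Green--Griffiths \cite{AGG} have a Torelli theorem for general pairs with $Y$ a cubic threefold. The closest result to ours is \cite[Theorem 1.2]{Lutz}. It concerns threefolds with a \emph{toric model}, that is, a sequence of blowups $(Y,D)\to\dots\to(\bar Y,\bar D)$ of a toric pair along points and curves in the boundary (see Section~\ref{sec:towers}). It proves the conjecture for very general $b_1,b_2$ when all these curves are rational, or equivalently when $H^3(Y)=0$. In that case $H^3(U)$ is governed by the boundary, and the proof depends on this. A center of genus $g$, in contrast, moves in a $g$-dimensional family along which $D$ does not change.

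In this paper we treat arbitrary toric models. Let $C$ be a center of genus $g\geq1$. Its image $\bar C\subset\bar Y$ lies on a component of $\bar D$. Blow up this toric surface at the points where the curve meets the boundary, and repeat until their strict transforms are disjoint. The result is a Looijenga pair $(S,\partial S)$ whose interior $X=S\setminus\partial S$ contains $C$ and carries the symplectic form $\omega=d\log x\wedge d\log y$. The birational self-maps of $S$ that preserve $\pm\omega$ and the linear system $|C|\cong\PP^g$ induce a group $G(C)$ of automorphisms of $|C|$. This group is finite (Lemma~\ref{lem:finite}).

\begin{theorem}\label{thm:A}
In the situation of Conjecture~\ref{conj}, let $n=3$, let $b_1,b_2$ be very general, and let $(Y,D)$ have a toric model. Then $(Y',D')$ is obtained from the same toric pair by the same blowups, except that each irrational center $C$ is replaced by a curve $C'\in|C|$. If $C$ is very general in $|C|$, which is automatic when the family is versal, then $C'$ lies in the finite orbit $G(C)\cdot C$.
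\end{theorem}

For versal families the only possible obstruction to generic Torelli is therefore a symmetry of one of the surfaces $X$. Even when symmetries exist, the Hodge structure often detects them. For each irrational center we construct a residue map
\[
\rho_C\colon H^3(U,\QQ)\to H^2(X,C;\QQ)(-1),
\]
and we call $C$ \emph{visible} if $\rho_C$ is surjective. All irrational centers are visible as soon as every curve center meets at least two distinct one-dimensional strata of the boundary (Lemma~\ref{lem:visible}).

\begin{theorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, suppose that each irrational center $C$ is visible and that, for each of them, one of the following holds:
\begin{enumerate}
\item the image $\bar C\subset\bar Y$ is smooth;
\item $C$ meets the double locus of the boundary in at least three points, and the family is versal.
\end{enumerate}
Then $\gamma_*$ is induced by an isomorphism $(Y,D)\cong(Y',D')$.
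\end{theorem}

If there are no irrational centers, this is Lutz's theorem. Case (1) covers every blowup of a toric threefold along smooth boundary curves of any genus that are transverse to the double locus and meet it in distinct points. Blowups of this kind are the subject of \cite{AG}.

It is natural to hope that Conjecture~\ref{conj} holds for all toric models. This is false, and the finite groups in Theorem~\ref{thm:A} cannot be removed.

\begin{theorem}\label{thm:C}
For every $r\geq1$ there is a versal family of log Calabi--Yau threefolds over a smooth connected variety $B$ of dimension $r$, and a free action of $(\ZZ/6)^r$ on $B$, with the following properties.
\begin{enumerate}
\item Every fiber has a toric model whose irrational centers are $r$ elliptic curves with smooth image in $\bar Y$.
\item Any two points $b_1,b_2$ of an orbit are joined by a path whose parallel transport is an isomorphism of MHS $H^3(U_{b_1},\ZZ)\to H^3(U_{b_2},\ZZ)$.
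\item If moreover $b_1\neq b_2$, then $U_{b_1}$ and $U_{b_2}$ are not isomorphic in codimension one.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the statements}
For $r=1$, Theorem~\ref{thm:C} shows that Lutz's theorem already fails when $b_3(Y)=2$. It also shows that visibility cannot be dropped from Theorem~\ref{thm:B}, and that the number of pairs with the same periods is unbounded. As in Szendr\H{o}i's compact examples \cite{Szendroi}, a symmetry of the base preserves the Hodge structure but does not lift to the family. In our examples the identification is a parallel transport, and the threefolds are not related by flops.

We keep two assumptions of \cite{Lutz}: the toric model, and the generality of $b_1$ and $b_2$. Outside the cases above we do not decide which elements of $\prod_CG(C)$ are realized by parallel transport.

\subsection{Outline}
Section 2 fixes notation. In Section 3 we prove Torelli theorems for the relative cohomology $H^2(X,C)$. These use the Lagrangian geometry of $|C|$ in the spirit of Donagi--Markman \cite{DM}, and Mumford's traces of two-forms \cite{Mumford}. Section 4 proves Theorems~\ref{thm:A} and~\ref{thm:B}. Its first two steps, the transport of the toric model by Mori theory and the use of the periods of $D$, follow \cite{Lutz}. We give them in full because we need to control the whole path $\gamma$. The residue map extends a relation that is familiar for the threefolds $uv=f(x,y)$ of local mirror symmetry, see \cite{KM}. Section 5 contains the counterexample.

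\section{Preliminaries}
\subsection{Families and Hodge paths}
A family is a smooth projective morphism to a connected complex manifold, with a relative simple normal crossings divisor that is anticanonical on the fibers. It is \emph{versal} if the Kodaira--Spencer map to $H^1(Y,T_Y(-\log D))$ is surjective at a general point. A point is \emph{very general} if it avoids a countable union of locally closed analytic subsets of positive codimension. Cohomology has rational coefficients unless indicated.

A path is \emph{Hodge} for a variation of MHS if its parallel transport is an isomorphism of MHS. This depends only on the rational variation. It is inherited by duals and direct sums and, by strictness, by subobjects and quotients.

\subsection{Toric models}\label{sec:towers}
Let $(Y,D)$ be a log Calabi--Yau threefold. We write $D_v$ for the components of $D$ and $D_e$ for its one-dimensional strata. A superscript $\circ$ means that smaller strata are removed. An \emph{interior blowup} has as center either a point of some $D_e^\circ$, or a smooth connected curve that lies in exactly one $D_v$, meets the $D_e$ transversely and avoids the triple points. The new boundary is the strict transform of $D$. A \emph{toric model}, or \emph{tower}, is a sequence of interior blowups
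\[
(Y,D)=(Y^m,D^m)\to\dots\to(Y^0,D^0)=(\bar Y,\bar D)
\]
ending in a smooth projective toric pair. The interiors form a chain of open subsets $U^0\subset\dots\subset U^m=U$.

The one-dimensional strata of every $D^k$ are identified with those of $\bar D$. The \emph{marks} of the tower are the point centers and the points where the curve centers meet these strata. They form an indexed collection $q_a\in\bar D^\circ_{e(a)}$, and several marks may occupy the same point. A point center blows up the two components through it. A curve center in $D_v$ leaves $D_v$ unchanged and blows up the adjacent components at its marks. Hence the surfaces $D^k$ depend only on the marks and on discrete data, and they form topologically locally trivial families over $\prod_a\bar D^\circ_{e(a)}$.

Let $C\subset F=D^{k-1}_v$ be a curve center, and let $\tilde S$ be the blowup of $F$ at $C\cap\partial F$. Then $C$ is a complete curve in the interior $\tilde X$ of $\tilde S$. The surface $\tilde S$ is an iterated blowup of $\bar D_v$ at marks, and we write $E_a$ for the total transforms of the exceptional curves. Suppose that $C$ is irrational. If a mark $a$ precedes a mark $b$ at the same point, then $E_a-E_b$ is effective, so $E_a\cdot C\geq E_b\cdot C$. The blowups with $E_a\cdot C=0$ can therefore be performed last, also in families. Omitting them gives the pair $(S,\partial S)$ of the introduction, and
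\[
C\subset X\subset\tilde X.
\]
The image $\bar C$ is smooth if and only if $E_a\cdot C=1$ for all marks of $S$.

\subsection{Looijenga pairs}
A \emph{Looijenga pair} is a smooth projective rational surface $S$ with a nodal anticanonical cycle $\partial S$. Its interior $X$ has a symplectic form $\omega$ with logarithmic poles. After blowing up nodes of $\partial S$, the pair is obtained from a toric surface by blowing up marks \cite[Proposition 1.3]{GHKMS}. Then $X$ contains the torus $T$, and $X\setminus T$ is paved by affine lines, one for each mark. The next lemma shows that integral cohomology detects translations.

\begin{lemma}\label{lem:torus}
Suppose that $H_1(X,\QQ)=0$. Let $\sigma\in T$ fix all marks, so that it acts on $X$. If $\sigma$ acts trivially on $H^2(X,\ZZ)$, then $\sigma=1$.
\end{lemma}
\begin{proof}
Write $\sigma=\exp(2\pi i\xi)$ with $\xi\in H_1(T,\CC)$. Let $\delta$ be a loop in $T$, and let $\Theta$ be the cylinder swept out by $\exp(2\pi is\xi)\delta$ for $0\leq s\leq1$. Choose a rational $2$-chain $Z$ in $X$ with boundary $\delta$. Then $\Xi=\sigma Z-Z-\Theta$ is a cycle. Since $\sigma$ preserves each component of $X\setminus T$, it acts trivially on $H_2(X,T)$. So $\Xi$ is homologous to $\kappa$ times the compact torus for some $\kappa\in\QQ$. Integrating $\omega$ gives $\kappa=\pm\xi\wedge[\delta]$.

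Modulo $\ZZ$, the chain $Z$ is a cycle and $\Xi=\sigma Z-Z$. By assumption $\sigma$ acts trivially on $H_2(X,\QQ/\ZZ)=\Hom(H^2(X,\ZZ),\QQ/\ZZ)$, so $\Xi$ vanishes in this group. The paving gives $H_3(X,T;\QQ/\ZZ)=0$, so $H_2(T,\QQ/\ZZ)$ injects into it, and $\kappa\in\ZZ$. As $\delta$ was arbitrary, $\xi$ is integral.
\end{proof}

\section{Torelli for curves in Looijenga pairs}
Throughout this section $(S,\partial S)$ is a Looijenga pair and $C\subset X$ is a smooth connected complete curve of genus $g\geq1$.

\subsection{The relative Hodge structure}
The form $\omega$ identifies the normal bundle of $C$ with $K_C$. Since $H^1(\cO_S)=0$, the system $|C|$ is free of dimension $g$. The members contained in $X$ form an affine space. Let $P$ be its open subset of smooth members. A unit on $X$ is constant on these members, so it defines a unit on the affine space and is constant. Hence $H^1(X,\ZZ)=0$, and we have an exact sequence
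\[
0\to H^1(C,\ZZ)\to H^2(X,C;\ZZ)\to H^2(X,\ZZ)\to H^2(C,\ZZ).
\]
The weights of $H^2(X,C)$ are $1$, $2$ and $4$. The weight $2$ piece consists of divisor classes of degree zero on $C$. Its extension by $H^1(C)$ is given by the map $L\mapsto L|_C\in\Pic^0(C)$, see \cite{Carlson}. The line $F^2$ is spanned by the class $[\omega]_C$ that integrates $\omega$ over relative cycles. By Stokes' theorem, its derivative along $\xi\in T_CP=H^0(N_C)$ is, up to a fixed sign,
\begin{equation}\label{eq:derivative}
\nabla_\xi[\omega]_C=\iota_\xi\omega|_C\in H^{1,0}(C).
\end{equation}

\begin{definition}
Let $C'\in P$. Let $R\subset H^2(X,\QQ)$ be a subspace that vanishes on $[C]$ and satisfies $[\omega]\in R_\CC$. It is a sub-MHS, and we write $V^R_C$ for its preimage in $H^2(X,C)$.
\begin{itemize}
\item An \emph{$R$-equivalence} is an isomorphism of MHS $\mu\colon V^R_C\to V^R_{C'}$ that induces the identity on $R$ and an isometry $H^1(C,\ZZ)\to H^1(C',\ZZ)$.
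\item A \emph{full equivalence} is an isomorphism of MHS $\mu\colon H^2(X,C;\ZZ)\to H^2(X,C';\ZZ)$ that commutes with the maps to $H^2(X,\ZZ)$ and is an isometry on $H^1$.
\end{itemize}
\end{definition}

The components of the locus of Hodge classes in an admissible graded-polarized variation of MHS over a quasi-projective base are algebraic \cite{BPS}. So the triples $(C,C',\mu)$, with $\mu$ an $R$-equivalence for some $R$, form a countable union of irreducible varieties $\cR$ over $P\times P$. Every equivalence sends $[\omega]_C$ to $[\omega]_{C'}$. By \eqref{eq:derivative}, both projections $\cR\to P$ therefore have finite fibers, and $\dim\cR\leq g$. We say that $C$ is \emph{very general in $|C|$} if it is not in the image of any $\cR$ of dimension less than $g$.

\subsection{Very general curves}
If $g\geq2$, let $S\to\hat S$ be the Stein factorization of the morphism given by $|C|$, and let $S_0$ be the minimal resolution of $\hat S$. If $g=1$, then $|C|$ defines a fibration $t\colon S\to\PP^1$ with $t(\partial S)=\infty$, and we let $S_0$ be its relatively minimal model. In both cases $S\to S_0$ successively contracts $(-1)$-curves, each of which lies in the boundary or meets it once. So $(S_0,\partial S_0)$ is a Looijenga pair with interior $C\subset X_0\subset X$. Every birational map that preserves $|C|$ is biregular on $S_0$.

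If $g=1$, then $(\partial S_0)^2=0$, so the fiber at infinity is a multiple of $\partial S_0$. Thus $S_0$ is a Halphen surface, and it has no other multiple fiber. Its Jacobian $J$ is a rational elliptic surface with multiplicative fiber $J_\infty$. See \cite[Section 2]{CD} for these facts.

\begin{lemma}\label{lem:finite}
The group $G(C)$ is finite.
\end{lemma}
\begin{proof}
If $g=1$, it preserves the nonconstant $j$-function. If $g\geq2$, the maps in question form an algebraic group of automorphisms of the polarized surface $\hat S$. Let $\xi$ be in its Lie algebra. Then $\iota_\xi\omega$ is a closed regular $1$-form on the smooth locus $\hat S^{\rm sm}$. This surface is rational, so $H^1(\hat S^{\rm sm})$ is pure of weight $2$ and restricts to zero on a general member of $|C|$. Hence $\xi$ is tangent to that member, and the identity component acts trivially on $|C|$.
\end{proof}

\begin{proposition}\label{prop:orbit}
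If $C$ is very general in $|C|$ and $R$-equivalent to $C'$, then $C'\in G(C)\cdot C$.
\end{proposition}
\begin{proof}
The equivalence lies on a variety $\cR$ of dimension $g$, which dominates both factors $P$. It is enough to find $\sigma\in G(C)$ with $C'=\sigma(C)$ at the general point of $\cR$, since this condition is closed.

\textbf{Case 1:} $g\geq2$. By the Torelli theorem for curves, at each point of $\cR$ there is an isomorphism $f\colon C\to C'$ with $f^*\mu=\epsilon$ on $H^1(C)$, where $\epsilon=\pm1$. The scheme of isomorphisms is finite over $\cR$. So we obtain a smooth irreducible $Z$, generically finite and dominant over $\cR$, with a family $f\colon\cC\to\cC'$ of such isomorphisms. Let $\ev\colon\cC\to X$ be the evaluation map, and let $\ev'$ be $f$ followed by the evaluation map of $\cC'$. Both are dominant. We claim that
\[
\eta=\ev'^*\omega-\epsilon\,\ev^*\omega
\]
vanishes. Differentiating $\mu[\omega]_C=[\omega]_{C'}$ and using \eqref{eq:derivative} shows that $\eta$ has zero image in $\Omega^1_Z\otimes\Omega^1_{\cC/Z}$. So $\eta$ is the pullback of a $2$-form $\beta$ on $Z$.

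Fix $C_1\in P$ and shrink $Z$. The divisors $\ev^*C_1$ and $\ev'^*C_1$ are both canonical on the fibers of $\cC\to Z$. The trace of a $2$-form along a relative effective divisor depends only on the fiberwise linear equivalence class \cite{Mumford}. Indeed, a pencil joining two such divisors gives a regular $2$-form on $Z\times\PP^1$, and such a form is pulled back from $Z$. Now $\ev^*\omega$ has trace zero along $\ev^*C_1$, because $\ev$ maps this divisor to a curve. The same holds for $\ev'$. Hence $(2g-2)\beta=0$, which proves the claim.

Since $\omega$ is nondegenerate, $d\,\ev$ and $d\,\ev'$ have the same kernel at a general point. So the closure of the image of $(\ev,\ev')$ is an irreducible surface in $S\times S$. Let $p_1,p_2$ be the projections from a resolution of this surface. As $C^2>0$, Bertini's theorem shows that the preimage under $p_1$ of a general member of $|C|$ is irreducible. It contains the graph of $f$, so $p_1$ has degree one. The same holds for $p_2$. Thus $\sigma=p_2p_1^{-1}$ is birational, satisfies $\sigma^*\omega=\epsilon\omega$, and restricts to $f$ on the general curve.

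\textbf{Case 2:} $g=1$. Near a general point, $\cR$ is the graph of a biholomorphic germ $t'=\phi(t)$. Let $y^2=4x^3-g_2(t)x-g_3(t)$ be a minimal equation of $J$. Since $J_\infty$ is multiplicative, $\deg g_2=4$ and $\deg g_3=6$. Over $\bA^1$ the surfaces $S_0$ and $J$ are locally isomorphic, and $\omega$ and $dt\wedge dx/y$ generate their canonical bundles. So these forms correspond up to a constant. By \eqref{eq:derivative}, $\phi$ preserves the lattice of $1$-forms obtained by integrating $\omega$ over $1$-cycles in the fibers. It therefore preserves $j$ and the differentials
\[
\alpha=dt^4/g_2,\qquad\beta=dt^6/g_3.
\]
The rational functions invariant under $\phi$ form a field $\CC(u)$, by L\"uroth's theorem. This field contains $j$, $\alpha/dj^4$ and $\beta/dj^6$. Hence $\alpha=u^*\alpha_0$ and $\beta=u^*\beta_0$.

For a $k$-differential $\theta$ on $\PP^1$ put $\kappa_p(\theta)=1+\mathrm{ord}_p(\theta)/k$. Pullback multiplies $\kappa$ by the ramification index, and $\sum_p(1-\kappa_p)=2$. For $\alpha$ and $\beta$ we have $\kappa_p\leq1$ everywhere and $\kappa_\infty=0$. By minimality, at each finite point at least one of them has $\kappa_p>0$. So $\infty$ is alone in its fiber, and we may take $u$ to be a polynomial. For $\alpha_0$ and for $\beta_0$, the numbers $1-\kappa_p$ at finite points are nonnegative, have sum $1$, and are at least $1/2$ at branch points of $u$. If there were two finite branch points, then $\alpha_0^3$ and $\beta_0^2$ would have the same divisor, and $j$ would be constant. So $u=(t-c)^d$ up to an affine change, and $\phi$ is a rotation about $c$.

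As $\phi$ preserves $\alpha$ and $\beta$, it lifts to an automorphism of $J$ that fixes the zero section. By Ogg--Shafarevich theory, a torsor under the rational surface $J$ without multiple fibers over $\bA^1$ is determined by a torsion point of $\Pic^0(J_\infty)\cong\CC^\times$; see \cite[Chapter V]{CoD} and \cite[Section 2.3]{CD}. Our automorphism acts on this group by $\pm1$, and opposite torsors have the same underlying fibration. So $\phi$ lifts to an automorphism $\sigma$ of $S_0$. It preserves $\partial S_0$, and hence $\pm\omega$.
\end{proof}

\subsection{Full equivalences}
Assume now that $S$ is obtained from a toric surface $\bar S$ by blowing up marks, with $E_a\cdot C>0$ for all $a$. If $E_a\cdot C=1$, we write $p_a=E_a\cap C$ and $p_a'=E_a\cap C'$.

\begin{lemma}\label{lem:points}
Suppose that at least three of the points $p_a$ are distinct.
\begin{enumerate}
\item The groups $H^2(X,C;\ZZ)$ and $H^2(X_0,C;\ZZ)$ are torsion-free.
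\item For every full equivalence $\mu$ there is an isomorphism $f\colon C\to C'$ with $f^*\mu=\id$ on $H^1(C)$ and $f(p_a)=p_a'$ whenever $E_a\cdot C=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $H_1(C,\ZZ)$ surjects onto the finite group $H_1(X_0,\ZZ)$, and hence onto $H_1(X,\ZZ)$. If $g\geq2$, the preimage of $C$ in a connected finite \'etale cover of $X_0$ is nef and big on a compactification, so it is connected. If $g=1$, then $X_0\to\bA^1$ has a section, so $\pi_1(C)\to\pi_1(X_0)$ is onto \cite[Lemma 1.5]{Nori}.

(2) Choose $f$ with $f^*\mu=\epsilon=\pm1$. If $C$ is elliptic or hyperelliptic we may take $\epsilon=1$. Put $u_a=f(p_a)$. Since $\mu$ respects the extension class of $E_a-E_b$, we have
\[
\epsilon(u_a-u_b)\sim p_a'-p_b'.
\]
If $\epsilon=-1$, then $C'$ has no pencil of degree two. So the divisor $u_a+p_a'$ is independent of $a$, which is impossible with three distinct $u_a$. Thus $\epsilon=1$, and it is enough to have $u_a=p_a'$ for one $a$. For $g=1$ we arrange this by a translation. Suppose that $g\geq2$ and that it holds for no $a$. Whenever $u_a\neq u_b$, the equivalent divisors $u_a+p_b'$ and $u_b+p_a'$ are then different, so $u_a$ is the hyperelliptic conjugate of $p_b'$. Again this is impossible with three distinct $u_a$.
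\end{proof}

\begin{proposition}\label{prop:full}
Let $\mu$ be a full equivalence from $C$ to $C'$. Assume one of the following.
\begin{enumerate}
\item $E_a\cdot C=1$ for all $a$.
\item Three of the $E_a$ are $(-1)$-curves with $E_a\cdot C=1$, the curve $C$ is very general in $|C|$, and $\omega$ has nonzero integral over every nonzero class in $H_2(X,C;\QQ)$.
\end{enumerate}
Then $C'=C$, and $\mu$ is the identity on $H^1(C)$.
\end{proposition}
\begin{proof}
(1) The image of $C$ in $\bar S$ is irrational and avoids the fixed points, so it meets at least three boundary components. Let $f$ be as in Lemma~\ref{lem:points}. The divisor of a character $\chi$ on $X$ is a combination of the $E_a$. So $\chi|_C$ and $f^*(\chi|_{C'})$ have the same divisor, and their ratio is constant. Hence $f$ is the restriction of a translation $\sigma\in T$. Both $p_a$ and $p_a'$ lie over $q_a$, so $\sigma$ fixes all marks.

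The automorphism $\sigma^*\mu$ of the MHS $H^2(X,C)$ is the identity on each graded piece, since $\sigma$ preserves $\omega$ and the $E_a$. So it is the identity, and by Lemma~\ref{lem:points}(1) this holds integrally. Thus $\sigma$ acts trivially on the kernel of $H^2(X,\ZZ)\to H^2(C,\ZZ)$. This kernel and one $E_a$ generate $H^2(X,\ZZ)$. Lemma~\ref{lem:torus} gives $\sigma=1$.

(2) The triple $(C,C',\mu)$ lies on a variety $\cR$ of dimension $g$, all of whose points are full equivalences. The conclusion is a closed condition on $\cR$, and the hypotheses hold at its very general point, so we may work there. The isomorphisms $f$ of Lemma~\ref{lem:points} are induced by a birational map $\sigma$ with $\sigma^*\omega=\omega$. For $g\geq2$ this is Case 1 of Proposition~\ref{prop:orbit}. For $g=1$, Case 2 shows that $t'=\phi(t)$ is affine. The map $f$ is determined by the image of one $p_a$ and by its action on $\omega/dt$, which is prescribed by \eqref{eq:derivative}. So it depends rationally on $t$ and defines the required $\sigma$.

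Let $E$ be one of the three $(-1)$-curves. Then $\sigma$ is an automorphism of $S_0$ with $\sigma(E)=E$. The group $H^2(X_0,C;\ZZ)$ is the quotient of $H^2(X,C;\ZZ)$ by the classes of the components of $X\setminus X_0$. These are Hodge classes, so they are determined by their images in $H^2(X)$ and are respected by $\mu$. Hence $\mu$ descends to $X_0$. The rational endomorphism $\sigma^*\mu-\id$ of $H^2(X_0,C)$ kills $[\omega]_C$, so it vanishes by the hypothesis on the periods. As in (1), $\sigma$ acts trivially on $H^2(X_0,\ZZ)$.

It remains to see that $\sigma$ is a translation. On $S_0$ the system $|K+C|$ cuts out $|K_C|$, so $E$ is not a fixed component of it. Hence $0<E\cdot\partial S_0\leq E\cdot C=1$. So $\sigma$ fixes a smooth point of $\partial S_0$. It preserves the orientation of the cycle, and therefore every component and every branch at the nodes. Thus $\sigma$ lifts to a blowup of nodes $S_1\to S_0$ that has a toric model, and it preserves all boundary components there.

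For $L\in\Pic(S_1)$, the class $\sigma^*L-L$ is supported on the boundary, and it is orthogonal to $E$ and to all boundary components. The boundary is connected and negative semidefinite, so the kernel of its intersection form is zero or is spanned by a divisor with positive coefficients. Hence $\sigma^*L=L$. It follows that $\sigma$ preserves the exceptional curves of the toric model and descends to a translation. Lemma~\ref{lem:torus} gives $\sigma=1$.
\end{proof}

\section{Torelli for log Calabi--Yau threefolds}
\subsection{Reduction to a common toric model}
A \emph{path of towers} is a concatenation of finitely many paths in the bases of holomorphic families of towers over a fixed toric pair.

\begin{proposition}\label{prop:towers}
Let $b_1,b_2$ be very general, and let $(Y,D)$ have a toric model over $(\bar Y,\bar D)$. After a homotopy of $\gamma$, the fibers along $\gamma$ form a path of towers over $(\bar Y,\bar D)$ that starts at the given tower.
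\end{proposition}
\begin{proof}
Over the universal cover of $B$, the groups $\Pic=H^2(-,\ZZ)$ of the fibers and of their boundary components are constant. A class that is ample on one fiber is ample outside a proper closed analytic subset. The complement of these countably many subsets is path connected and contains the points over $b_1$ and $b_2$. So we may assume that the ample cones of $Y_s=\cY_{\gamma(s)}$ and of its boundary components do not depend on $s$.

Consider the last blowup of the tower. Let $E$ be its exceptional class, $\ell$ the class of a ruling or a line in it, and $H$ the pullback of an ample class. On each $Y_s$ the class $H$ supports the $K$-negative extremal ray through $\ell$, and $H^3>0$. By \cite[Theorem 3.3]{Mori}, the contraction $p\colon Y_s\to Y_s^-$ has a prime exceptional divisor $E_s$. If $p(E_s)$ is a curve, then $p$ is the blowup of a smooth curve in a smooth threefold. If $p(E_s)$ is a point and $K^2\cdot E_s=4$, then $p$ is the blowup of a smooth point.

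Suppose that $E$ is effective on $Y_s$. Since $H^2\cdot E=0$, it is a multiple of $E_s$, and $E\cdot\ell=-1$ gives $E=E_s$. The class $H\cdot E$ and the number $K^2\cdot E$ are constant, so $p$ is a smooth blowup of the same kind as at $s=0$. Then $H^1(Y_s,\cO(E))=0$, so $E$ stays effective nearby. Effectivity is also a closed condition, so it holds for all $s$.

We check that $p$ is an interior blowup. No stratum is contracted, since $H^2\cdot D_v>0$ and $H\cdot D_e>0$. If the center is a point, two components have degree one on $\ell$ and the others have degree zero. So exactly two components of $p(D)$ pass through the center, and both are smooth there. Their tangent planes differ because no $D_e$ lies in $E_s$.

If the center is a curve $C$, one component $D_v$ has degree one on $\ell$ and the others have degree zero. The class $H$ is ample on $D_v$, as it is for $s=0$. So $D_v$ meets each ruling transversely in one point, and $p$ embeds it. Every other $D_w$ is smooth and is the pullback of its image. This forces $p(D_w)$ to be smooth and transverse to $C$. No two of these images meet on $C$, because no ruling is a stratum. So $p$ is an interior blowup.

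Kodaira vanishing gives $H^1(Y_s,kH)=0$ for $k\gg0$. So $p$ extends over a neighborhood of $\gamma(s)$ in $B$, where it is a family of interior blowups. Nefness can be tested after pullback, so the ample cones of $Y_s^-$ and of its boundary components are again constant, and we can repeat the argument. We end with pairs whose boundary has three more components than their Picard rank. These are toric \cite[Theorem 1.2]{BMSZ}. A toric pair is rigid, as its logarithmic tangent bundle is trivial. Hence we can trivialize the last family on finitely many open sets along the path, compatibly at the junction points.
\end{proof}

\subsection{The boundary}
Let $N$ and $M$ be the cocharacter and character lattices of $\bar Y$. We may prolong a path of towers by translating its endpoint along a path in the torus. Parallel transport along the added piece is induced by an isomorphism of pairs.

\begin{proposition}\label{prop:marks}
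Let $\gamma$ be a path of towers that is Hodge for $H^3(U)$. After such a prolongation, every mark describes a null-homotopic loop in $\bar D^\circ_{e(a)}$. The towers at the two ends then have the same boundaries $D^k$, the same point centers and the same rational centers.
\end{proposition}
\begin{proof}
The map $H^2(D)\to H^3_c(U)\oplus\bigoplus_vH^2(D_v)$ is injective, since its kernel comes from $H^2(Y)$ and has weights less than $2$. So $\gamma$ is Hodge for $H^2(D)$.

Let $\Lambda\subset\bigoplus_v\Pic(D_v)$ consist of the tuples whose degrees agree on each $D_e$. The MHS $H^2(D,\ZZ)$ is an extension of $\Lambda$ by $\ZZ(0)$. By \cite[Proposition 3.4]{FS} and \cite[Proposition 3.4]{Lutz}, its extension class is
\[
\phi_D\colon\Lambda\to\CC^\times,\qquad (L_v)\mapsto\prod_v\Big[L_v^{-1}|_{\partial D_v}\otimes\cO\Big(\sum_e(L_v\cdot D_e)p_e\Big)\Big].
\]
Here $p_e\in\bar D_e^\circ$ are arbitrary fixed points, and an orientation of $N$ identifies each $\Pic^0(\partial D_v)$ with $\CC^\times$. By \cite{Carlson}, a logarithm of $\phi_D$ is $2\pi i$ times the Hodge section followed by an integral retraction. Taking the retraction flat along $\gamma$, we find
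\begin{equation}\label{eq:log}
\int_\gamma d\log\phi_D(l)=0\qquad\text{for all }l\in\Lambda.
\end{equation}

For each mark $a$ choose a component $D_{w}$ on which it creates an exceptional class $E_a$, and write $D_{e(a)}=D_w\cap D_v$. Put $m_a=\det(n_w,n_v,-)\in M$, where $n_w,n_v$ generate the corresponding rays. The characters $\chi^{m_a}$ are the coordinates on the strata that are compatible with the orientations of the cycles $\partial D_w$. So $E_a$ contributes to $\phi_D$ a constant times $\chi^{m_a}(q_a)^{\pm1}$, with a sign independent of $a$.

Let $\mathsf C_1$ be the group of $1$-chains of the dual complex, and consider
\[
\bigoplus_w\Pic(\bar D_w)\to\mathsf C_1\to M,\qquad L_w\mapsto\sum_v\big(L_w\cdot(\bar D_w\cap\bar D_v)\big)[w,v],\quad[w,v]\mapsto\det(n_w,n_v,-).
\]
This is a complex by the toric relations on each $\bar D_w$. The weight spectral sequence identifies the rational cokernel of the first map with $H^4_c((\CC^\times)^3)$, which has dimension three. So the complex is exact over $\QQ$ (compare \cite[Lemma 4.2]{Lutz}). Hence, if $\sum c_am_a=0$, a positive multiple of $\sum c_aE_a$ can be corrected by classes pulled back from the $\bar D_w$ to an element of $\Lambda$. These classes contribute constants to $\phi_D$. Putting $\delta_a=\int_\gamma d\log\chi^{m_a}(q_a)$, we get $\sum c_a\delta_a=0$ from \eqref{eq:log}. Therefore $\delta_a=\langle m_a,\xi\rangle$ for some $\xi\in N_\CC$. Prolonging $\gamma$ by $\exp(-s\xi)$, $0\le s\le 1$, makes all $\delta_a$ zero, which is the first assertion.

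The marks at the two ends now agree, and so do the boundaries and the point centers. Corresponding curve centers $C,C'$ lie in the same surface $\tilde X$ and have the same class in $\tilde S$. If they are rational, then $C\cdot C'=C^2=-2$ there, so $C=C'$.
\end{proof}

\subsection{The mixed Hodge structure on $H^3(U)$}
Let $C\subset F=D_v^{k-1}$ be the $k$-th center. Put $C^\circ=C\cap F^\circ$ and $W=U^{k-1}\cup F^\circ$.

\begin{lemma}\label{lem:residue}
The residue $H^3(U^{k-1})\to H^2(F^\circ)(-1)$ lifts to a morphism of MHS $H^3(U^k)\to H^2(F^\circ,C^\circ)(-1)$, which is compatible with parallel transport and is surjective if $H^4(W)=0$. There is an exact sequence
\[
H^1(F^\circ)(-1)\to H^3(U^k)\to H^3(U^{k-1})\oplus H^2(F^\circ,C^\circ)(-1)\to H^2(F^\circ)(-1).
\]
\end{lemma}
\begin{proof}
Let $p\colon U^k\to W$ be the blowdown and $j\colon U^{k-1}\to W$ the inclusion. We work in the derived category of mixed Hodge modules \cite{Saito}. Restriction maps the cone $\mathcal K$ of $\QQ_W\to Rp_*\QQ$ to the cone $\QQ_{F^\circ}(-1)[-1]$ of $\QQ_W\to Rj_*\QQ$, and this is an isomorphism away from $C^\circ$. Near a point of $C^\circ$ the map $p$ has the form $(z,u,w)\mapsto(z,zu,w)$. The preimage of a polydisc is star-shaped, so $\mathcal K$ vanishes along $C^\circ$. Thus $\mathcal K$ is the extension by zero of $\QQ_{F^\circ\setminus C}(-1)[-1]$. We obtain a long exact sequence
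\[
\dots\to H^3(W)\to H^3(U^k)\to H^2(F^\circ,C^\circ)(-1)\to H^4(W)\to\dots
\]
that maps to the Gysin sequence of $F^\circ\subset W$ by the identity on $H^*(W)$. The lemma follows by a diagram chase.
\end{proof}

Let $C$ be irrational. The pair $(\tilde X,C)$ is obtained from $(F^\circ,C^\circ)$ by adding copies of $(\bA^1,\text{point})$, so the two pairs have the same cohomology. We define $\rho_C$ as the composite
\[
H^3(U)\to H^3(U^k)\to H^2(F^\circ,C^\circ)(-1)\cong H^2(\tilde X,C)(-1)\to H^2(X,C)(-1).
\]
The last map is surjective, since $\tilde X\setminus X$ is paved by affine lines disjoint from $C$.

\begin{lemma}\label{lem:visible}
The image of $\rho_C$ has the form $V^R_C$. If every curve center meets at least two distinct one-dimensional strata, then $\rho_C$ is surjective.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:residue} and strictness, $H^1(C)$ lies in the image of the weight $3$ part of $H^3(U^k)$. This part comes from $Y^k$, so it lifts to $U$. The toric volume form $\Omega$ on $U$ has residue $\pm\omega$. This proves the first claim.

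Under the second hypothesis, each $U^j\setminus U^{j-1}$ is an $\bA^1$-bundle over an affine curve. So $H^3(U^j)\to H^3(U^{j-1})$ is onto. It remains to show that $W^j=U^j\cup(D^j_v)^\circ$ has $H^4(W^j)=0$. This holds for $W^0=\bA^1\times(\CC^\times)^2$. If the $j$-th center is a curve in $D_v$, then $W^j$ is the blowup of $W^{j-1}$ along an affine curve, and $H^4$ does not change. Otherwise $W^{j-1}$ is open in $W^j$. Its complement is again an $\bA^1$-bundle over an affine curve, because a curve center in $D_w$ meets a stratum other than $D_v\cap D_w$. The Gysin sequence completes the induction.
\end{proof}

\subsection{Generic Torelli}
\begin{lemma}\label{lem:versal}
Let $(Y,D)$ be a very general fiber of a versal family, with a toric model.
\begin{enumerate}
\item Every irrational center $C$ is very general in $|C|$.
\item The form $\Omega$ has nonzero integral over every nonzero class in $H_3(U,\QQ)$.
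\end{enumerate}
\end{lemma}
\begin{proof}
There are countably many numerical types of towers, and by the proof of Proposition~\ref{prop:towers} the tower deforms with the pair. So we may work in a holomorphic family of towers over a ball in $B$ on which the Kodaira--Spencer map is surjective.

(1) The periods of $\omega$ on $X$ are logarithms of monomials in the marks. So for each $R$ the condition $[\omega]\in R_\CC$ defines a translate of a subtorus in the space of marks. Apply \cite{BPS} to the family of varieties $P\times P$ over each of these translates. It follows that the pairs $(X,C)$ with $C$ not very general lie in countably many constructible sets, each meeting every $P$ in dimension less than $g$. By versality, any open subset of the ball contains, up to isomorphism, all towers obtained from one of its points by moving $C$ slightly in $|C|$. So the preimage of each constructible set has positive codimension.

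(2) Suppose that the period of a flat rational class vanishes identically. Then the class annihilates $\Omega$ and its first derivatives. These span $F^2H^3(U)$, because contraction with $\Omega$ identifies $H^1(T_Y(-\log D))$ with $\Gr_F^2H^3(U)$. The Gysin sequences of the tower show that $H^3(U)$ has types $(2,1)$, $(1,2)$, $(2,2)$ and $(3,3)$. So $F^2$ and its conjugate span $H^3(U,\CC)$, and the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:towers} and~\ref{prop:marks}, we may assume that $\gamma$ is a path of towers along which the marks describe null-homotopic loops. The towers at its ends differ only in their irrational centers. Let $C,C'$ be two corresponding ones. They lie in the same surface $X$ and have the same class, so $C'\in|C|$. The family of surfaces $X$ along $\gamma$ is pulled back from the space of marks, so $\gamma_*$ is the identity on $H^2(X,\ZZ)$.

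By Lemma~\ref{lem:visible}, the image of $\rho_C$ is some $V^R_C$. It is a quotient of $H^3(U)$, so $\gamma$ is Hodge for it, and $\gamma_*$ is an $R$-equivalence from $C$ to $C'$. Proposition~\ref{prop:orbit} and Lemma~\ref{lem:versal}(1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We continue with the same path. If $C$ is visible, then $\gamma$ is Hodge for all of $H^2(X,C)$, so its integral parallel transport is a full equivalence. In case (1) we apply Proposition~\ref{prop:full}(1). In case (2), the points of $C\cap\partial F$ provide the three $(-1)$-curves. The dual of $\rho_C$ embeds $H_2(X,C)$ in $H_3(U)$, so Lemma~\ref{lem:versal} gives the remaining hypotheses of Proposition~\ref{prop:full}(2).

Hence the two towers are equal, and $\gamma$ is a loop. It acts trivially on $H^3(Y,\ZZ)=\bigoplus_CH^1(C,\ZZ)$. It also acts trivially on $H_2(D,\ZZ)$, because $D$ depends only on the marks. The sequence
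\[
0\to H^3(Y,\ZZ)\to H^3(U,\ZZ)\to H_2(D,\ZZ)
\]
is exact, since $H^3(Y,\ZZ)$ is torsion-free and $H^1(D_v)=0$ for all $v$. So $\gamma_*-\id$ factors through a morphism of MHS from $H^3(U,\ZZ)/H^3(Y,\ZZ)$ to $H^3(Y,\ZZ)$. The source has weights at least $4$, and the target is torsion-free of weight $3$. Hence $\gamma_*=\id$.
\end{proof}

\section{A counterexample}
We now prove Theorem~\ref{thm:C}. We start from an elliptic surface with a symmetry of order six. We then blow up rational curves that break this symmetry and remove from $H^3(U)$ the classes that could detect it.

\subsection{The elliptic surface}
Let $t\colon S\to\PP^1$ be the rational elliptic surface with fibers
\[
C_t\colon\quad y^2+txy=x^3+1.
\]
The discriminant is $-(t^6+432)$. So there are six nodal fibers, and a fiber $\partial S$ of type $I_6$ at infinity. Let $\bar S$ be the minimal resolution of the toric surface of the triangle with vertices $(0,0)$, $(3,0)$, $(0,2)$. Then $S$ is the blowup of $\bar S$ in the six base points of the pencil. Three of them are given by $x^3=-1$ and two by $y^2=1$. The last is $x^3/y^2=1$, and its exceptional curve is the zero section $O$. Put $q=O\cap\partial S$.

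The translation $\sigma(x,y)=(e^{2\pi i/3}x,-y)$ acts on $S$. It preserves $\omega$ and $O$, and it multiplies $t$ by a primitive sixth root of unity. It permutes the marks in orbits of sizes $3$, $2$ and $1$. Hence its eigenvalues on the Mordell--Weil space $\MW_\QQ=\Pic(X)_\QQ/\QQ O$ are
\begin{equation}\label{eq:eigen}
-1,\quad e^{2\pi i/3},\quad e^{-2\pi i/3}.
\end{equation}
Also, $\sigma$ fixes pointwise the component of $\partial S$ through $q$. So every section in $(\sigma-1)(6\,\MW)$ passes through $q$, and the sections through $q$ form a group of rank three. Two distinct such sections satisfy $\Gamma\cdot\Gamma'=\frac12\|\Gamma-\Gamma'\|^2-1$ for the height pairing \cite{Shioda}. We can therefore choose sections $\Gamma_0=O,\Gamma_1,\Gamma_2,\Gamma_3$ through $q$ such that $\Gamma_1,\Gamma_2,\Gamma_3$ span $\MW_\QQ$ and the six numbers $\Gamma_i\cdot\Gamma_j$, $i<j$, are distinct.

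\subsection{The family}
The threefold $S\times\PP^1$, with boundary $\partial S\times\PP^1+S\times\{0,\infty\}$, is obtained from $\bar S\times\PP^1$ by six interior blowups of rational curves. Let $B\subset\CC^r$ be the set of $b=(t_1,\dots,t_r)$ such that the $t_i^6$ are distinct and differ from $0$ and $-432$. The group $(\ZZ/6)^r$ acts freely on $B$ by roots of unity. For $b\in B$ we perform the following interior blowups.
\begin{itemize}
\item Blow up the point $(q,\infty)$. The component at infinity becomes $S_\infty=\mathrm{Bl}_qS$, with interior $X_\infty\supset X$. The interior of the threefold becomes a $\CC^\times$-bundle $U^*\to X_\infty$.
\item Blow up the strict transforms $\tilde\Gamma_0,\dots,\tilde\Gamma_3\subset S_\infty$. These are complete rational curves in $X_\infty$.
\item Blow up the elliptic curves $C_{t_i}\times\{0\}$ for $1\leq i\leq r$.
\end{itemize}
We obtain a family $(Y_b,D_b)$ over $B$ that satisfies Theorem~\ref{thm:C}(1).

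\begin{lemma}\label{lem:example}
The class $[\omega]$ spans the complexification of a line $R\subset H^2(X,\QQ)$. Up to a Tate twist, the variation $H^3(U_b)$ is the fiber product over $R$ of the $V_{t_i}:=V^R_{C_{t_i}}$. The family is versal.
\end{lemma}
\begin{proof}
The surface $X_\infty$ has seven marks, so $b_2(X_\infty)=6$, and its other Betti numbers in positive degree vanish. The residue at infinity therefore identifies $H^3(U^*)$ with $H^2(X_\infty)(-1)$. The residue at zero is minus the restriction to $X$. The five curves $\tilde\Gamma_0,\dots,\tilde\Gamma_3,C_t$ are independent in $H_2(X_\infty)$, since their images are independent in $\Pic(S)$. So their annihilator is a rational line. Its complexification contains $[\omega]$, and we let $R$ be its restriction to $X$. The second claim now follows from the exact sequence of Lemma~\ref{lem:residue}, applied to each of the last $4+r$ blowups.

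In particular $H^1(T_{Y_b}(-\log D_b))\cong\Gr^2_FH^3(U_b)$ has dimension $r$. By \eqref{eq:derivative}, the derivatives $\partial_{t_i}[\Omega]$ form a basis of it. So the Kodaira--Spencer map is bijective.
\end{proof}

\subsection{Parallel transport}
\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
The map $\sigma$ induces an isomorphism of MHS $\sigma_*\colon V_t\to V_{\sigma(t)}$. We show that it is the parallel transport along a path. By Lemma~\ref{lem:example} this is enough, since we can move one $t_i$ at a time and perturb its path to stay in $B$.

Using $\sigma$, the local system $V$ on $\{t^6\neq0,-432\}$ descends to the quotient curve, with coordinate $u=t^{-6}$. Let $\Pi\subset\Pi'$ be the monodromy groups of $V$ and of the descended system. Then $\Pi$ is normal in $\Pi'$ with cyclic quotient. For any path $\gamma$ from $t$ to $\sigma(t)$ we have $\sigma_*^{-1}\gamma_*\in\Pi'$. So it suffices to prove $\Pi=\Pi'$, as we can then correct $\gamma$ by a loop.

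In the invariant coordinates $x/t^2$ and $y/t^3$, the descended family of curves is $y^2+xy=x^3+u$. Its singular fibers have types $I_1$, $I_1$ and $II^*$. The product of the two Dehn twists has order six, so the vanishing cycles have intersection number $\pm1$. Hence $\Pi'$ surjects onto $\SL(H^1(C_t,\ZZ))=\SL_2(\ZZ)$. The image of $\Pi$ is a normal subgroup containing a Dehn twist, so $\Pi$ surjects as well.

The group $\Pi'$ acts trivially on $R$. So the kernel $A$ of $\Pi'\to\SL_2(\ZZ)$ is an $\SL_2(\ZZ)$-stable subgroup of $\Hom(R,H^1(C_t))$. An element $h\in\SL_2(\ZZ)$ of order six satisfies $h-1=h^2$. Therefore $A=(h-1)A\subset[\Pi',\Pi']\subset\Pi$, and $\Pi=\Pi'$.
\end{proof}

\subsection{Distinguishing the fibers}
\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Let $\Phi\colon U_b\dashrightarrow U_{b'}$ be an isomorphism in codimension one. We show that $\{t_i\}=\{t_i'\}$. For $b$ and $b'$ in one orbit this forces $b=b'$.

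The projection extends to a morphism $U_b\to X_\infty$, so $\omega$ pulls back to a logarithmic $2$-form on $U_b$. Up to scaling it is the only one, because this is true on the open subset $X\times\CC^\times$. Removing a subset of codimension two does not change the space of logarithmic forms. So $\Phi$ preserves $\omega$ up to a scalar. It then preserves the subfield $\CC(S)=\{h: dh\wedge\omega=0\}$, and it induces a birational map $\psi$ of $X_\infty$ that scales $\omega$.

Consider the prime divisors of $U_b$ that do not dominate $X_\infty$. Each lies over a curve. There are two over each $\tilde\Gamma_j$ and each $C_{t_i}$, and one over every other curve of $X_\infty$. Hence $\psi$ permutes the curves of $X_\infty$. Comparing genera, it permutes the $\tilde\Gamma_j$ and sends $\{C_{t_i}\}$ to $\{C_{t_i'}\}$. The form $\omega$ has a pole along every boundary component, so neither $\psi$ nor $\psi^{-1}$ can contract one of these to a point of $X_\infty$. Thus $\psi$ is an automorphism of $X_\infty$.

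It sends a general $C_t$ to a complete curve disjoint from $\psi(C_{t_1})$, so it preserves the elliptic fibration. It therefore defines an automorphism of the relatively minimal surface $S$. By the choice of the intersection numbers, it preserves each $\Gamma_j$. On the base it fixes $\infty$ and preserves $\{t^6=-432\}$, so it acts there as some $\sigma^k$. Since the $j$-function is not constant, $\psi=\pm\sigma^k$. But $\psi$ is the identity on $\MW_\QQ$, and \eqref{eq:eigen} then forces $6\mid k$. So $\psi$ acts trivially on the base, and $\{t_i\}=\{t_i'\}$.
\end{proof}

\end{document}
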